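# A short proof of Loeffen's theorem on optimal dividend barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loeffen proved that a barrier strategy solves de Finetti's dividend problem for a spectrally negative Lévy process if the derivative of the scale function is nondecreasing beyond its last global minimum. He also proved that this derivative is strictly convex if the Lévy density is completely monotone. We give short proofs of both results from the two defining identities of the scale function. The first follows from a tangent inequality and a telescoping sum. The second follows from an addition formula that writes a fourth difference as a sum of squares.

## 1. The theorems

Let $X$ be a spectrally negative Lévy process with non-monotone paths, relative to a filtration $(\mathcal F_t)$ satisfying the usual conditions. Under $\mathbb P_x$ it starts at $x$. Its Laplace exponent is

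$$\psi(\theta)=\gamma\theta+\tfrac12\sigma^2\theta^2-\int_{(0,\infty)}\big(1-e^{-\theta z}-\theta z\mathbf 1_{\{z<1\}}\big)\,\nu(dz).$$

Write $\overline X_t=\sup_{s\le t}X_s$ and $T_b=\inf\{t\ge0:X_t>b\}$. Fix a discount rate $q>0$, and let $\Phi$ be the positive root of $\psi=q$. Any term containing a factor $e^{-qT}$ is zero on $\{T=\infty\}$.

The scale function $W=W^{(q)}$ vanishes on $(-\infty,0)$. On $[0,\infty)$ it is nonnegative, continuous and strictly increasing. It satisfies [8, Theorem 8.1]

$$\widehat W(\theta):=\int_0^\infty e^{-\theta x}W(x)\,dx=\frac1{\psi(\theta)-q},\qquad \theta>\Phi, \tag{1}$$

$$\mathbb E_x\big[e^{-qT_b};\ X\ge0\text{ on }[0,T_b]\big]=\frac{W(x)}{W(b)},\qquad 0\le x\le b,\ b>0. \tag{2}$$

We assume nothing else about $W$.

A *strategy* is an adapted, nondecreasing, left-continuous process $L$ with $L_0=0$. Its ruin time is $\zeta=\inf\{t>0:X_t<L_t\}$. It is *admissible* if $L_{t+}-L_t\le (X_t-L_t)^+$ for $t\le\zeta$. Its value is

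$$V_L(x)=\mathbb E_x\int_{[0,\zeta]}e^{-qt}\,dL_t,\qquad x\ge0.$$

This is the problem of [10], with the endpoint $\zeta$ treated explicitly as in [9]; see the remark at the end of Section 4. A strategy is *optimal* if it maximizes $V_L(x)$ among admissible strategies for every $x\ge0$.

The *barrier strategy* at $b\ge0$ is $L^b_t=(\overline X_t-b)^+$ for $t>0$. It is admissible, since its only lump payment is $(x-b)^+$ at time $0$. Denote its value by $V_b$.

When $W\in C^1(0,\infty)$, put $W'(0)=\liminf_{x\downarrow0}W'(x)$. Let $a^*$ be the largest minimizer of $W'$ on $[0,\infty)$. It exists because $W'$ is lower semicontinuous and, by Lemma 1 below, tends to infinity.

**Theorem A.** *If $W\in C^1(0,\infty)$ and $W'$ is nondecreasing on $(a^*,\infty)$, then the barrier strategy at $a^*$ is optimal.*

**Theorem B.** *If $\nu$ has a completely monotone density, then $W\in C^1(0,\infty)$ and $W'$ is strictly convex on $(0,\infty)$. Consequently $W'$ is nondecreasing on $[a^*,\infty)$, and the barrier strategy at $a^*$ is optimal.*

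These are Theorems 2 and 3 of Loeffen [10]. His version of Theorem A also assumes $W\in C^2(0,\infty)$ when $X$ has unbounded variation.

## 2. Earlier proofs and what is new

**Earlier proofs.** Loeffen's proof of Theorem A rests on two results of Avram, Palmowski and Pistorius [1]: the value of a barrier strategy, and a verification lemma proved by Itô's formula. He checks the resulting Hamilton–Jacobi–Bellman inequality by a comparison under the generator of $X$.

For Theorem B he makes an exponential change of measure and passes to the descending ladder height process. Its Laplace exponent is a complete Bernstein function. He then invokes the theorem that such subordinators have completely monotone potential densities. The survey [7, Theorem 3.4] follows the same route, and it is the simplest earlier proof I know.

Later work went further with more tools. Kyprianou, Rivero and Song [9] proved optimality for log-convex Lévy densities. They used theorems on Volterra equations, and local-time calculus to overcome the lack of $C^2$ smoothness. Loeffen and Renaud [11] proved that a log-convex tail $\nu(x,\infty)$ suffices, and that $W'$ is then log-convex. Avram, Palmowski and Pistorius [2] developed verification under weak regularity through stochastic supersolutions. The log-convex extensions of Theorem B are not reproved here.

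**What is new.** The contribution is the following two arguments.

1. The candidate value function is a concave function of $W$. It therefore inherits a stopping inequality directly from (2). Applying this inequality each time another $\varepsilon$ of dividends has been paid proves Theorem A. This replaces the generator, Itô's formula, the verification lemma and second-order smooth fit. Bounded and unbounded variation are treated together.
2. The addition formula (10), checked by one Laplace transform computation, gives differentiability and strict convexity at once. This replaces the change of measure, the ladder process and the theory of complete Bernstein functions.

The value of a barrier strategy is also proved below, so no lemma of [1] or [10] is used. Besides (1), (2) and the strong Markov property, we use three textbook facts:

- Laplace transforms, in one or two variables, determine continuous functions.
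- A completely monotone function is the Laplace transform of a positive measure on $[0,\infty)$ (Bernstein's theorem).
- A distribution on an open interval whose second derivative is nonnegative is a convex function [6, Theorem 4.1.6].

**Borrowed ideas.** The squeeze in Lemma 1 is a variant of the argument of Renaud and Zhou [13]. Comparing the candidate value with $W/W'(y)$ is Loeffen's idea. Concavity relative to a harmonic function goes back to Dynkin; for diffusions see [4] and, in singular control, [3]. Describing a control by its inverse is classical; see for example [5]. The divided difference in (9) is Löwner's kernel [12].

## 3. The value of a barrier strategy

For an admissible $L$, let $D_t=L_{(t\wedge\zeta)+}$ be the amount paid up to and including time $t$. This process is adapted and right-continuous, so

$$\tau_\ell=\inf\{t\ge0:D_t>\ell\}$$

is a stopping time. The change of variables formula for Stieltjes integrals gives

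$$V_L(x)=\int_0^\infty\mathbb E_x\,e^{-q\tau_\ell}\,d\ell. \tag{3}$$

**Lemma 1.** *Suppose $W\in C^1(0,\infty)$. Then $W'>0$ on $(0,\infty)$, and $W'(x)\to\infty$ as $x\to\infty$. If $b>0$, or if $b=0$ and $W'$ has a finite limit at $0$, then $W'(b)>0$ and*

$$V_b(x)=\frac{W(x\wedge b)}{W'(b)}+(x-b)^+,\qquad x\ge0. \tag{4}$$

*Proof.* Start at $x=b$. Ruin occurs when $\overline X-X$ first exceeds $b$. We have $\tau_\ell=T_{b+\ell}$ if $T_{b+\ell}<\zeta$, and $\tau_\ell=\infty$ otherwise. On each path, $T_{b+\ell}=\zeta<\infty$ for at most one $\ell$. So (3) and a translation give

$$V_b(b)=\int_0^\infty p_b(\ell)\,d\ell,\qquad p_b(\ell)=\mathbb E_0\big[e^{-qT_\ell};\ \overline X-X\le b\text{ on }[0,T_\ell]\big].$$

At time $T_\ell$ we have $X=\overline X=\ell$. Hence $p_b(\ell+\ell')=p_b(\ell)p_b(\ell')$ by the strong Markov property.

Let $0<\delta<b$. On $[0,T_\delta]$ we have $0\le\overline X\le\delta$. There the condition $\overline X-X\le b$ follows from $X\ge\delta-b$, and it implies $X\ge-b$. By (2),

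$$\frac{W(b-\delta)}{W(b)}\le p_b(\delta)\le\frac{W(b)}{W(b+\delta)}.$$

Both bounds are $1-\delta W'(b)/W(b)+o(\delta)$. Therefore

$$p_b(\ell)=\lim_{n\to\infty}p_b(\ell/n)^n=e^{-\ell W'(b)/W(b)}.$$

Since $p_b(1)\le\mathbb E_0e^{-qT_1}<1$, there is $\lambda>0$ such that $W'\ge\lambda W>0$ on $(0,\infty)$. It follows that $W$ and $W'$ tend to infinity. Integrating $p_b$ gives $V_b(b)=W(b)/W'(b)$ for $b>0$.

Now suppose $W'$ has a finite limit at $0$. If that limit were zero, then $W'\ge\lambda W$ would give $W(0)=0$, and so $W(x)=o(x)$ as $x\downarrow0$. This would force $\theta^2\widehat W(\theta)\to0$ as $\theta\to\infty$, contradicting (1) because $\psi(\theta)=O(\theta^2)$. Thus $W'(0)>0$. As $b\downarrow0$, the events defining $p_b(\ell)$ decrease to the event defining $p_0(\ell)$. Dominated convergence gives $V_0(0)=W(0)/W'(0)$.

This proves (4) at $x=b$. For $x<b$ nothing is paid before $T_b$, so $V_b(x)=V_b(b)W(x)/W(b)$ by (2). For $x>b$ the strategy pays $x-b$ at once and continues as from $b$. ∎

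## 4. Proof of Theorem A

Assume the hypotheses of Theorem A. Lemma 1 applies with $b=a^*$: if $a^*=0$, then $W'$ has a finite limit at $0$ by monotonicity. Let $v=V_{a^*}$, extended by zero to $(-\infty,0)$, and put

$$\rho(y)=\frac1{W'(y\vee a^*)},\qquad y\ge0.$$

By (4), $v$ is continuous on $[0,\infty)$, with $v(0)=\rho(0)W(0)$ and $v'=\rho W'$ on $(0,\infty)$. Because $a^*$ minimizes $W'$,

$$v'\ge1\quad\text{on }(0,\infty). \tag{5}$$

By hypothesis $\rho$ is nonincreasing. For fixed $y\ge0$, the function $v-\rho(y)W$ has derivative $(\rho-\rho(y))W'$, so its maximum over $[0,\infty)$ is attained at $y$. Call this maximum $\kappa(y)$. It is at least the value at $0$, which is $(\rho(0)-\rho(y))W(0)\ge0$. We have proved the tangent inequality

$$v(z)\le\rho(y)W(z)+\kappa(y)\qquad(y,z\ge0), \tag{6}$$

with $\rho,\kappa\ge0$ and with equality when $z=y$.

**Lemma 2.** *Let $S\le T$ be stopping times and let $c\in\mathbb R$. Suppose that $X\ge c$ on $[S,T]$ whenever $T<\infty$. Then*

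$$\mathbb E_x\big[e^{-qT}v(X_T-c)\mid\mathcal F_S\big]\le e^{-qS}v(X_S-c).$$

*Proof.* By translation take $c=0$. Outside the event $\{S<\infty,\ X_S\ge0\}\in\mathcal F_S$ both sides vanish, so we work on this event.

For $b>0$ let $R=\inf\{t\ge S:X_t>b\}$. Apply (2) with the strong Markov property, first at $S$ and then at $T$. On $\{X_S\le b\}$ this gives

$$\begin{aligned}
e^{-qS}W(X_S)&=W(b)\,\mathbb E_x\big[e^{-qR};\ X\ge0\text{ on }[S,R]\mid\mathcal F_S\big]\\
&\ge W(b)\,\mathbb E_x\big[e^{-qR};\ T<R,\ X\ge0\text{ on }[T,R]\mid\mathcal F_S\big]\\
&=\mathbb E_x\big[e^{-qT}W(X_T);\ T<R\mid\mathcal F_S\big].
\end{aligned}$$

Letting $b\to\infty$ proves the assertion with $W$ in place of $v$. Now use (6) with $y=X_S$ and $z=X_T$, together with $e^{-qT}\le e^{-qS}$:

$$\mathbb E_x\big[e^{-qT}v(X_T)\mid\mathcal F_S\big]\le e^{-qS}\big(\rho(X_S)W(X_S)+\kappa(X_S)\big)=e^{-qS}v(X_S).\qquad∎$$

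Let $L$ be admissible and $x\ge0$. With $D$ and $\tau_\ell$ as in Section 3, we first check that

$$X\ge D\text{ on }[0,\tau_\ell]\quad\text{whenever }\tau_\ell<\infty. \tag{7}$$

A finite $\tau_\ell$ is at most $\zeta$, because $D$ is constant from $\zeta$ on. For $t<\zeta$ we have $X_t\ge L_t$, so admissibility gives $X_t\ge L_{t+}=D_t$. If $t=\tau_\ell=\zeta$, then $L_t\le\ell<L_{t+}$. The lump paid at $t$ is then positive, and admissibility again gives $X_t\ge L_{t+}$. This proves (7).

Fix $\varepsilon>0$. Put $S_0=0$ and $S_n=\tau_{n\varepsilon}$ for $n\ge1$, and let

$$u_n=\mathbb E_x\big[e^{-qS_n}v(X_{S_n}-n\varepsilon)\big]\ge0.$$

By right-continuity, $D_t\ge n\varepsilon$ for $t\ge S_n$. So on $\{S_{n+1}<\infty\}$, (7) gives $X\ge n\varepsilon$ on $[S_n,S_{n+1}]$ and $X_{S_{n+1}}\ge(n+1)\varepsilon$. Lemma 2 and then (5) yield

$$u_n\ge\mathbb E_x\big[e^{-qS_{n+1}}v(X_{S_{n+1}}-n\varepsilon)\big]\ge u_{n+1}+\varepsilon\,\mathbb E_xe^{-qS_{n+1}}. \tag{8}$$

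Sum over $n$. Since $\tau_\ell$ is nondecreasing in $\ell$, (3) gives

$$v(x)=u_0\ge\varepsilon\sum_{n\ge1}\mathbb E_xe^{-q\tau_{n\varepsilon}}\ge\int_\varepsilon^\infty\mathbb E_xe^{-q\tau_\ell}\,d\ell\ge V_L(x)-\varepsilon.$$

Letting $\varepsilon\downarrow0$ proves Theorem A. ∎

*Remark on the endpoint.* In [10] the constraint on lump payments is written only for $t<\zeta$. If a lump at $\zeta$ is unconstrained and is not counted, the same proof gives $V_L\le v$, using $D_t=L_{t+}\wedge L_\zeta$. The case $\tau_\ell=\zeta<\infty$ then does not occur. For barrier strategies the endpoint matters only when $\zeta=0$. There we count the initial lump, as does [10, Proposition 1].

## 5. Proof of Theorem B

The tail $\nu(s,\infty)$ is completely monotone and tends to $0$ at infinity. By Bernstein's theorem there is a positive measure $m$ with

$$q+\nu(s,\infty)=\int_{[0,\infty)}e^{-rs}\,m(dr),\qquad m(\{0\})=q.$$

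Put $g(\theta)=(\psi(\theta)-q)/\theta$. Since $(1-e^{-\theta z})/\theta=\int_0^ze^{-\theta s}\,ds$, Tonelli's theorem gives, for $\alpha>\beta>0$,

$$g(\alpha)-g(\beta)=\frac{\sigma^2}2(\alpha-\beta)+\int_0^\infty\big(e^{-\beta s}-e^{-\alpha s}\big)\big(q+\nu(s,\infty)\big)\,ds.$$

That is,

$$\frac{g(\alpha)-g(\beta)}{\alpha-\beta}=\frac{\sigma^2}2+\int_{[0,\infty)}\frac{m(dr)}{(\alpha+r)(\beta+r)}. \tag{9}$$

In particular $\int(1+r)^{-2}\,m(dr)<\infty$. For $r,x\ge0$ define

$$A_r(x)=\int_0^xe^{-r(x-s)}W(s)\,ds,\qquad A(x)=A_0(x)=\int_0^xW(s)\,ds.$$

**Lemma 3 (addition formula).** *For all $x,y\ge0$,*

$$A(x+y)-A(x)-A(y)=\frac{\sigma^2}2W(x)W(y)+\int_{[0,\infty)}A_r(x)A_r(y)\,m(dr). \tag{10}$$

For standard Brownian motion with $q=\frac12$, we have $W=2\sinh$, and (10) is the addition formula for $\cosh$.

*Proof.* Both sides are continuous in $(x,y)$. For the integral this follows by dominated convergence from

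$$0\le A_r(x)\le W(x)\min(x,1/r)\le \frac{(1+x)W(x)}{1+r}.$$

It therefore suffices to compare the integrals of the two sides against $e^{-\alpha x-\beta y}\,dx\,dy$ on the open set $\alpha>\beta>\Phi$.

By (1), $\theta^2\widehat A(\theta)=\theta\widehat W(\theta)=1/g(\theta)$. The left side of (10) thus has transform

$$\begin{aligned}
\frac{\widehat A(\beta)-\widehat A(\alpha)}{\alpha-\beta}-\frac{\widehat A(\alpha)}\beta-\frac{\widehat A(\beta)}\alpha
&=\frac{\beta^2\widehat A(\beta)-\alpha^2\widehat A(\alpha)}{\alpha\beta(\alpha-\beta)}\\
&=\widehat W(\alpha)\widehat W(\beta)\,\frac{g(\alpha)-g(\beta)}{\alpha-\beta}.
\end{aligned}$$

Since $\widehat{A_r}(\theta)=\widehat W(\theta)/(\theta+r)$, (9) shows that the right side has the same transform. ∎

For $h>0$ write $\Delta_hf(x)=f(x+h)-f(x)$. Apply $\Delta_h^2$ to (10) in each of the two variables, and then set $y=x$. The terms $A(x)$ and $A(y)$ disappear, leaving

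$$\Delta_h^4A(2x)=\frac{\sigma^2}2\big(\Delta_h^2W(x)\big)^2+\int_{[0,\infty)}\big(\Delta_h^2A_r(x)\big)^2\,m(dr)\ \ge\ q\big(\Delta_h^2A(x)\big)^2>0. \tag{11}$$

Here the left side is the function $\Delta_h^4A$ evaluated at $2x$. The last inequality holds because $W$ is strictly increasing, so that $A$ is strictly convex.

Divide (11) by $h^4$ and let $h\downarrow0$. We obtain $W'''=A''''\ge0$ in the sense of distributions on $(0,\infty)$. Hence the distribution $W'$ is a convex function. A convex function on an open interval is continuous, so $W\in C^1(0,\infty)$.

If $W'$ were affine on some interval, then $A$ would be a polynomial of degree at most three there. Its fourth differences within that interval would vanish, contradicting (11). So $W'$ is strictly convex.

Finally, a convex function is nondecreasing to the right of a minimizer. This includes the case $a^*=0$, in which $W'$ extends continuously to $0$. Theorem A now shows that the barrier strategy at $a^*$ is optimal. ∎

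## References

1. F. Avram, Z. Palmowski and M. R. Pistorius, On the optimal dividend problem for a spectrally negative Lévy process, *Ann. Appl. Probab.* 17 (2007), 156–180.
2. F. Avram, Z. Palmowski and M. R. Pistorius, On Gerber–Shiu functions and optimal dividend distribution for a Lévy risk process in the presence of a penalty function, *Ann. Appl. Probab.* 25 (2015), 1868–1935.
3. E. Bayraktar and M. Egami, An analysis of monotone follower problems for diffusion processes, *Math. Oper. Res.* 33 (2008), 336–350.
4. S. Dayanik and I. Karatzas, On the optimal stopping problem for one-dimensional diffusions, *Stochastic Process. Appl.* 107 (2003), 173–212.
5. N. El Karoui and I. Karatzas, Probabilistic aspects of finite-fuel, reflected follower problems, *Acta Appl. Math.* 11 (1988), 223–258.
6. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.
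7. A. Kuznetsov, A. E. Kyprianou and V. Rivero, The theory of scale functions for spectrally negative Lévy processes, in *Lévy Matters II*, Lecture Notes in Math. 2061, Springer, 2012; arXiv:1104.1280.
8. A. E. Kyprianou, *Introductory Lectures on Fluctuations of Lévy Processes with Applications*, Springer, 2006.
9. A. E. Kyprianou, V. Rivero and R. Song, Convexity and smoothness of scale functions and de Finetti's control problem, *J. Theoret. Probab.* 23 (2010), 547–564.
10. R. L. Loeffen, On optimality of the barrier strategy in de Finetti's dividend problem for spectrally negative Lévy processes, *Ann. Appl. Probab.* 18 (2008), 1669–1680.
11. R. L. Loeffen and J.-F. Renaud, De Finetti's optimal dividends problem with an affine penalty function at ruin, *Insurance Math. Econom.* 46 (2010), 98–108.
12. K. Löwner, Über monotone Matrixfunktionen, *Math. Z.* 38 (1934), 177–216.
13. J.-F. Renaud and X. Zhou, Distribution of the present value of dividend payments in a Lévy risk model, *J. Appl. Probab.* 44 (2007), 420–427.
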